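\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\tg}{\tilde{\mathfrak g}}
\newcommand{\tTheta}{\widetilde\Theta}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\band}{band}
\DeclareMathOperator{\maxband}{maxband}
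\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Alternating expansions of Katalan functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the branching coefficients, the dual Pieri coefficients and the $K$-$k$-Schur coefficients of the closed $k$-Schur Katalan functions alternate in sign, for every $k$ and every partition. These were the three open parts of a conjecture of Blasiak, Morse, and Seelinger. They follow from one positivity theorem for the Katalan functions $K(\Psi;\Psi;\gamma)$ with weakly decreasing bands. The theorem also gives the conjectured alternation of $K(\Psi;\Psi;\lambda)$ in the closed basis for every root ideal $\Psi$, provided $\lambda$ is sufficiently dominant or rectangular. We realize these functions by towers of projective bundles that map to a Quot scheme, and we extend Brion's positivity theorem to such maps.
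\end{abstract}
\maketitle

\section{Introduction}

The $K$-homology of the affine Grassmannian of $\mathrm{SL}_{k+1}$ is isomorphic to $\Lambda_{(k)}=\Z[h_1,\dots,h_k]$ \cite{LSS}, and it has two Schubert bases. The ideal sheaves of Schubert boundaries are represented by the $K$-$k$-Schur functions $g^{(k)}_\lambda$. Blasiak, Morse, and Seelinger \cite{BMS} identified these with Katalan functions, which are given by raising operator formulas. They combined this with a theorem of Baldwin and Kumar \cite{BK} to prove that $g^{(k)}_\lambda$ expands in the $g^{(k+1)}_\mu$ with alternating signs. They also introduced the closed $k$-Schur Katalan functions $\tg^{(k)}_\lambda$. Ikeda, Iwao, and Naito \cite{IIN} showed that these represent the structure sheaves of Schubert varieties, up to an automorphism of $\Lambda_{(k)}$.

Of the six properties of $\tg^{(k)}_\lambda$ conjectured in \cite{BMS}, three are now theorems (see \cite{IIN}). The other three are sign rules.

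\begin{conj}[{\cite[Conjecture 2.12(c)--(e)]{BMS}}]\label{conj:closed}
Let $\lambda$ be a partition with $\lambda_1\le k$, and let $m\ge1$.
\begin{enumerate}
\item (Branching) In $\tg^{(k)}_\lambda=\sum_\mu a_{\lambda\mu}\,\tg^{(k+1)}_\mu$ we have $(-1)^{|\lambda|-|\mu|}a_{\lambda\mu}\ge0$.
\item ($K$-$k$-Schur expansion) In $\tg^{(k)}_\lambda=\sum_\mu b_{\lambda\mu}\,g^{(k)}_\mu$ we have $(-1)^{|\lambda|-|\mu|}b_{\lambda\mu}\ge0$.
\item (Dual Pieri rule) In $G_{1^m}^\perp\tg^{(k)}_\lambda=\sum_\mu c_{\lambda\mu}\,\tg^{(k)}_\mu$ we have $(-1)^{|\lambda|-m-|\mu|}c_{\lambda\mu}\ge0$.
\end{enumerate}
\end{conj}

The shift by $m$ in (c) is omitted in \cite{BMS} and included in \cite{FG2}. It is needed because $G_1^\perp\tg^{(k)}_1=1$. To our knowledge, the strongest earlier results are those of Fang and Gao. They proved (a) for strictly decreasing partitions, (c) for these partitions and for large $k$ \cite{FG1}, and (b) for a restricted class of partitions \cite{FG2}. The theorems of Kumar \cite{Kum} and of Baldwin and Kumar each concern a product of two classes from the same basis of $K$-cohomology. Part (c) concerns a product of one class from each basis.

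Branching is a special case of a much broader prediction, whose top-degree part is the ungraded form of the $k$-Schur positivity conjecture of \cite{BMPS}.

\begin{conj}[{\cite[Conjecture 2.18]{BMS}}]\label{conj:all}
Let $\Psi$ be a root ideal and $\lambda$ a partition with $\maxband(\Psi,\lambda)\le k$. Then $K(\Psi;\Psi;\lambda)=\sum_\mu a_\mu\,\tg^{(k)}_\mu$ with $(-1)^{|\lambda|-|\mu|}a_\mu\ge0$.
\end{conj}

A companion conjecture on $k$-Schur expansions, stated alongside this one, was refuted by Bai and Guo \cite{BG}. They also proved that $g^{(k)}_\lambda$ is $k$-Schur positive.

We prove Conjecture~\ref{conj:closed} in full. We prove Conjecture~\ref{conj:all} whenever the bands of $(\Psi,\lambda)$ weakly decrease on each block of $\Psi$. For any given $\Psi$ this covers all sufficiently dominant $\lambda$, and a further reduction covers all rectangular $\lambda$. We do not settle the remaining cases of Conjecture~\ref{conj:all}; see \S\ref{ss:remains}.

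The proof attaches a symmetric function to any projective variety that maps to the Quot scheme of the affine line. For a smooth variety and a generically finite map, we show that this function alternates in both Schubert bases. Katalan functions arise from explicit towers of projective bundles. The same theorem recovers the branching theorem of \cite{BMS} without using \cite{BK}.

The combination of transversality with Kawamata--Viehweg vanishing is due to Brion \cite{Bri}, and was developed further in \cite{AGM,Kum,BK}. Deriving raising operator formulas from towers goes back to Kempf and Laksov \cite{KL}; see \cite{And} for $K$-theory. Kato \cite{Kat} realizes Catalan functions in a different way, as characters of sections of line bundles. Our lattice model is Lusztig's \cite{Lus}, our cells are the canonical forms of linear control theory \cite{Pop}, and we treat products by Beilinson--Drinfeld fusion.

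\section{Main Results}

Fix $k,\ell\ge1$ and put $n=k+1$. Varieties are defined over $\C$. Let $\Par^k$ be the set of partitions with largest part at most $k$, and let $\Par^k_\ell$ consist of those with at most $\ell$ nonzero parts. We write $\langle\cdot,\cdot\rangle$ for the Hall pairing, so that $\langle h_\lambda,m_\mu\rangle=\delta_{\lambda\mu}$. For a symmetric power series $p$, the operator $p^\perp$ is adjoint to multiplication by $p$.

Let $\Lambda_{k,\ell}$ be the $\Z$-span of the $h_\mu$ with $\mu\in\Par^k_\ell$. Its annihilator is an ideal. Hence $\Lambda_{k,\ell}$ is stable under every $p^\perp$, and the action of $p^\perp$ on it depends only on the functional $\langle\cdot,p\rangle$ on $\Lambda_{k,\ell}$. In particular, $p$ may be a symmetric power series in $\ell$ variables.

\subsection{Katalan functions and their bands}

Put $\Delta^+_\ell=\{(i,j):1\le i<j\le\ell\}$. A \emph{root ideal} is a subset of the form
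\[
\Psi=\{(i,j)\in\Delta^+_\ell: j\ge\rho(i)\},\qquad\text{where } \rho(1)\le\dots\le\rho(\ell)\text{ and } i<\rho(i)\le\ell+1 .
\]
Row $i$ has $\nr_i=\rho(i)-i-1$ nonroots. For $\gamma\in\Z^\ell$ we set $\band_i=\gamma_i+\nr_i$ and $\maxband(\Psi,\gamma)=\max_i\band_i$.

Introduce auxiliary variables $x_1,\dots,x_\ell$ and the series
\[
\Omega(x)=\prod_{i=1}^\ell\sum_{r\ge0}h_rx_i^r=\sum_\nu h_\nu\, m_\nu(x_1,\dots,x_\ell).
\]
For root ideals $\Psi$ and $\Phi$, the \emph{Katalan function} is the coefficient
\begin{equation}\label{eq:K}
K(\Psi;\Phi;\gamma)=[x^\gamma]\ \Omega(x)\prod_{(i,j)\in\Delta^+_\ell\setminus\Psi}\Bigl(1-\frac{x_j}{x_i}\Bigr)\prod_{(i,j)\in\Delta^+_\ell\setminus\Phi}\frac1{1-x_j}.
\end{equation}
This is \cite[Proposition 2.2]{BMS}, since multiplication by $x_j/x_i$ and by $x_j$ performs the raising operator $R_{ij}$ and the lowering operator $L_j$. For a partition $\lambda$, expanding \eqref{eq:K} gives
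\begin{equation}\label{eq:tri}
K(\Psi;\Phi;\lambda)=h_\lambda+(\text{terms $h_\nu$ with $\nu>\lambda$ in dominance order})+(\text{terms of lower degree}).
\end{equation}

For $\mu\in\Par^k_\ell$ let $\Delta^k(\mu)=\{(i,j)\in\Delta^+_\ell:j>k-\mu_i+i\}$. Then
\begin{equation}\label{eq:bases}
g^{(k)}_\mu=K(\Delta^k(\mu);\Delta^{k+1}(\mu);\mu),\qquad \tg^{(k)}_\mu=K(\Delta^k(\mu);\Delta^k(\mu);\mu).
\end{equation}
The first equality is \cite[Theorem 2.6]{BMS} and the second is a definition. Trailing zeros of the weight can be deleted, together with the corresponding rows and columns \cite[Lemma 3.4]{BMS}. Only products $h_\beta$ with $\beta_i\le\band_i$ occur in \eqref{eq:K}. So by \eqref{eq:tri}, each family in \eqref{eq:bases}, for $\mu\in\Par^k_\ell$, is a $\Z$-basis of $\Lambda_{k,\ell}$.

The affine stable Grothendieck polynomials $G^{(k)}_\nu$ are defined by $\langle g^{(k)}_\mu,G^{(k)}_\nu\rangle=\delta_{\mu\nu}$ for $\mu,\nu\in\Par^k$. By \cite[\S6.2]{BMS}, $G^{(k)}_{1^m}=G_{1^m}$.

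\begin{defn}
A function $F$ is \emph{$d$-alternating} in a basis $\{B_\mu\}$ if $F=\sum_\mu a_\mu B_\mu$ with $(-1)^{d-|\mu|}a_\mu\in\Z_{\ge0}$ for all $\mu$.
\end{defn}

\subsection{Positivity for tapered pairs}

\begin{defn}
A pair $(\Psi,\gamma)$ with $\gamma\in\Z^\ell_{\ge0}$ is \emph{tapered} if
\[
\gamma_i\ge\gamma_{i+1}\quad\text{and}\quad\band_i\ge\band_{i+1}\qquad\text{for every $i<\ell$ with $(i,i+1)\notin\Psi$.}
\]
\end{defn}

Cutting $\{1,\dots,\ell\}$ between $i$ and $i+1$ whenever $(i,i+1)\in\Psi$ divides it into \emph{blocks}. The definition compares only rows in the same block.

\begin{thm}\label{thm:main}
Let $(\Psi,\gamma)$ be tapered, with $\maxband(\Psi,\gamma)\le k$. Then
\begin{enumerate}
\item $K(\Psi;\Psi;\gamma)$ is $|\gamma|$-alternating in $\{\tg^{(k)}_\mu\}$;
\item $K(\Psi;\Psi;\gamma)$ is $|\gamma|$-alternating in $\{g^{(k)}_\mu\}$;
\item $(G^{(k)}_\nu)^\perp K(\Psi;\Psi;\gamma)$ is $(|\gamma|-|\nu|)$-alternating in $\{\tg^{(k)}_\mu\}$, for every $\nu\in\Par^k$.
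\end{enumerate}
\end{thm}

\begin{cor}\label{cor:closed}
Conjecture~\ref{conj:closed} holds for every $k$ and every $\lambda\in\Par^k$.
\end{cor}
\begin{proof}
For $\Psi=\Delta^k(\lambda)$ we have $\band_i=\min(k,\lambda_i+\ell-i)$. This sequence is weakly decreasing and bounded by $k$. Apply Theorem~\ref{thm:main}(a) with $k+1$ in place of $k$, Theorem~\ref{thm:main}(b), and Theorem~\ref{thm:main}(c) with $\nu=1^m$.
\end{proof}

\begin{example}
Formula \eqref{eq:K} gives $\tg^{(2)}_{111}=h_1^3-h_1h_2+h_1^2$, and
\[
\tg^{(2)}_{111}=\tg^{(3)}_{111}+\tg^{(3)}_{21}-\tg^{(3)}_{11}=g^{(2)}_{111}-g^{(2)}_{11},\qquad
G_1^\perp\tg^{(2)}_{111}=2\tg^{(2)}_{11}+\tg^{(2)}_{2}-2\tg^{(2)}_{1}.
\]
\end{example}

\begin{cor}\label{cor:all}
Conjecture~\ref{conj:all} holds in each of the following cases:
\begin{enumerate}
\item $\Psi$ is arbitrary, and $\lambda_i-\lambda_{i+1}\ge\nr_{i+1}-\nr_i$ whenever $(i,i+1)\notin\Psi$;
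\item $\lambda$ is arbitrary, and $\nr_i$ is weakly decreasing on each block of $\Psi$;
\item $\Psi$ is arbitrary, and $\lambda$ is a rectangle.
\end{enumerate}
\end{cor}

In cases (a) and (b) the pair is tapered. Case (b) includes all parabolic ideals and the ideals $\{(i,j):j-i>r\}$. Case (c) is reduced to the parabolic case in \S\ref{ss:rect}.

\begin{rmk}
The pair with two diagonal parts $(\Delta^k(\lambda),\lambda)$ and $(\Delta^k(\mu),\mu)$, and with all roots between them, is tapered. Its Katalan function is $\tg^{(k)}_\lambda\tg^{(k)}_\mu$, so the structure constants of the closed basis alternate. This consequence is not new. It was recently obtained, equivariantly and in all types, through quantum $K$-theory \cite{BCMP,QK}.
\end{rmk}

\subsection{A positivity theorem for families}

A pair of linear maps $A\colon V\to V$ and $C\colon V\to\C^n$ is \emph{observable} if $\ker C$ contains no nonzero $A$-stable subspace.

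\begin{defn}
A \emph{$k$-family} of rank $\ell$ on a variety $Z$ consists of a vector bundle $\cV$ of rank $\ell$ and bundle maps $A\colon\cV\to\cV$ and $C\colon\cV\to\cO_Z^{\,n}$ that are observable on every fiber.
\end{defn}

Such a family is the same as a morphism $f\colon Z\to\cQ$ to the moduli space $\cQ$ of observable pairs. This space is the Quot scheme of length $\ell$ quotients of $\C[t]^n$, and the locus where $A$ is nilpotent is a Schubert variety in the affine Grassmannian. We call the family \emph{generically finite} if $\dim f(Z)=\dim Z$.

Let $Z$ be smooth, connected and projective. Write $[\cV]=\cL_1+\dots+\cL_\ell$ formally in $K(Z)$ and put $x_i=1-\cL_i$. A symmetric polynomial in the $x_i$ is an element of $K(Z)$, and it vanishes if it is homogeneous of degree greater than $\dim Z$. For $\cF\in K(Z)$ define
\[
\Theta(\cF)=\chi\bigl(Z,\cF\cdot\Omega(x)\bigr)=\sum_\nu\chi\bigl(Z,\cF\cdot m_\nu(x)\bigr)h_\nu,\qquad \tTheta(\cF)=\Theta(\cF\cdot\det\cV).
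\]

\begin{thm}\label{thm:geo}
Let $Z$ be a smooth connected projective variety of dimension $d$ with a $k$-family.
\begin{enumerate}
\item If the family is generically finite, then $\tTheta(\cO_Z)$ is $d$-alternating in $\{\tg^{(k)}_\mu\}$. Moreover, $(G^{(k)}_\nu)^\perp\tTheta(\cO_Z)$ is $(d-|\nu|)$-alternating in $\{\tg^{(k)}_\mu\}$ for every $\nu\in\Par^k$.
\item Let $\partial$ be a simple normal crossings divisor on $Z$. If $Z\setminus\partial$ has a proper, generically finite morphism to an affine variety, then $\Theta(\cO_Z(-\partial))$ is $d$-alternating in $\{g^{(k)}_\mu\}$.
\item If the family is generically finite, then $\tTheta(\cO_Z)$ is $d$-alternating in $\{g^{(k)}_\mu\}$.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:realize}
Let $(\Psi,\gamma)$ be tapered, with $\maxband(\Psi,\gamma)\le k$. There is a smooth connected projective variety $Z$ of dimension $|\gamma|$, with a generically finite $k$-family, such that $\tTheta(\cO_Z)=K(\Psi;\Psi;\gamma)$.
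\end{prop}

Theorem~\ref{thm:main} is immediate from these two statements. We prove Proposition~\ref{prop:realize} in \S\ref{ss:towers} and Theorem~\ref{thm:geo} in \S\ref{ss:proof}.

\begin{cor}[{\cite[Theorem 2.8]{BMS}}]
For $\lambda\in\Par^k$, the function $g^{(k)}_\lambda$ is $|\lambda|$-alternating in $\{g^{(k+1)}_\mu\}$.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:schubert} below, $g^{(k)}_\lambda=\Theta(\cO(-\partial))$ for a $k$-family on a variety $Y_\lambda$ of dimension $|\lambda|$ with $Y_\lambda\setminus\partial$ affine. Composing $C$ with $\C^n\hookrightarrow\C^{n+1}$ gives a $(k+1)$-family. Now apply Theorem~\ref{thm:geo}(b).
\end{proof}

\subsection{The remaining cases}\label{ss:remains}

We do not prove Conjecture~\ref{conj:all} for pairs that are neither tapered nor rectangular. Every pair with partition weight is tapered when $\ell\le3$. The first exceptions have $\Psi=\{(1,3),(1,4)\}\subset\Delta^+_4$ and $\lambda_1=\lambda_2$. The hypothesis is used only in Proposition~\ref{prop:realize}, so extending that proposition to all partitions would prove the conjecture. Our proof expresses each coefficient, up to sign, as the dimension of a space of logarithmic forms. It does not give a combinatorial rule.

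\section{Basic properties of families}

\subsection{Cells of the Quot scheme}\label{ss:cells}

Let $M=\End(\C^\ell)\times\Hom(\C^\ell,\C^n)$, with $\GL_\ell$ acting by change of basis. For $(A,C)\in M$ and $r=c+an$ with $1\le c\le n$ and $a\ge0$, let $\phi_r$ be row $c$ of $CA^a$. Thus $\phi_{r+n}=\phi_rA$. The pair is observable exactly when the $\phi_r$ span $(\C^\ell)^*$, and in that case $\phi_1,\dots,\phi_{n\ell}$ already span. The observable pairs form a principal $\GL_\ell$-bundle over $\cQ$. The functionals $\phi_1,\dots,\phi_{n(\ell+1)}$ determine $(A,C)$, so they define an injective morphism
\begin{equation}\label{eq:plucker}
\cQ\longrightarrow\mathrm{Gr}(\ell,n(\ell+1)),
\end{equation}
under which the tautological subbundle pulls back to $\cV$.

The \emph{pivot set} of an observable pair is $S=\{r:\phi_r\notin\langle\phi_1,\dots,\phi_{r-1}\rangle\}$. It has $\ell$ elements, and $r\notin S$ implies $r+n\notin S$. Call any set of positive integers with these two properties \emph{admissible}. Let $\cQ_S\subset\cQ$ be the locus with pivot set $S$. We let $\tau\in\C^\times$ act by
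\[
\tau\cdot(A,C)=(\tau^nA,\ \mathrm{diag}(\tau,\dots,\tau^n)\,C),
\]
so that $\phi_r$ is multiplied by $\tau^r$.

\begin{lem}\label{lem:cell}
For admissible $S$, the locus $\cQ_S$ is a locally closed affine space containing a unique fixed point $p_S$. The weights of $\C^\times$ are positive on $\cQ_S$ and negative on its normal space at $p_S$.
\end{lem}
\begin{proof}
Write $\{1,\dots,n\}\cup(S+n)=S\sqcup S^+$. Consider the open set where the $\phi_s$ with $s\in S$ form a basis. On it we have $\phi_r=\sum_{s\in S}w_{rs}\phi_s$ for $r\in S^+$. The $w_{rs}$ are the only unspecified entries of $A$ and $C$ in this basis, and they can be chosen freely. So this open set is an affine space, and the coordinate $w_{rs}$ has weight $r-s$.

The locus $\cQ_S$ lies in this open set and satisfies $w_{rs}=0$ for $s>r$. Conversely, these equations imply that no element of $S^+$ is a pivot. Then no element of $S^++n\Z_{\ge0}$, which is the complement of $S$, is a pivot. Hence the pivot set is $S$.
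\end{proof}

\begin{lem}\label{lem:theta}
Let $Z$ be a smooth connected projective variety of dimension $d$ with a $k$-family of rank $\ell$, and let $\cF\in K(Z)$.
\begin{enumerate}
\item $\Theta(\cF)\in\Lambda_{k,\ell}$.
\item For a symmetric power series $p$, we have $\langle\Theta(\cF),p\rangle=\chi(\cF\cdot p(x))$ and $p^\perp\Theta(\cF)=\Theta(\cF\cdot p(x))$. In particular, $\tTheta(\cF)$ is the image of $\Theta(\cF)$ under the invertible operator $\bigl(\prod_i(1-x_i)\bigr)^\perp$.
\item If $\tTheta(\cO_Z)$ has a nonzero term of degree $d$, then the family is generically finite.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The characteristic polynomial of $A$ is constant on $Z$. So $A$ can be triangularized over the function field of any irreducible subvariety $Z_0$. Hence there is a projective birational map $Z_1\to Z_0$ such that on $Z_1$ we have an $A$-stable complete flag $\cV=\cV_1\supset\dots\supset\cV_{\ell+1}=0$. By induction on dimension, the direct images of the sheaves $\cO_{Z_1}$ generate $K(Z)$. It therefore suffices to show that $x_i^n=0$ on $Z_1$, where $\cL_i=\cV_i/\cV_{i+1}$.

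The map $A$ acts on $\cL_i$ by a constant $z$. By observability, $(A-z,C)\colon\cV_i\to\cV_{i+1}\oplus\cO^n$ is injective on every fiber. Its cokernel is a bundle of rank $n-1$ and class $n-\cL_i$. The $n$th exterior power of this class is $(1-\cL_i)^n$, which must therefore vanish.

(b) The first identity is the duality of $h_\nu$ and $m_\nu$. The second follows by applying the first to products $pq$.

(c) By Riemann--Roch, the coefficients in degree $d$ are Chern numbers of $\cV^*$. These vanish if $\dim f(Z)<d$, because $\cV$ is pulled back from $\cQ$.
\end{proof}

\subsection{Towers}\label{ss:towers}

Let $W=\C^n[t,t^{-1}]/\C^n[t]$. It has a basis $e_1,e_2,\dots$, where $e_{c+an}$ is $t^{-a-1}$ times the $c$th unit vector. Thus $te_r=e_{r-n}$, with $e_r=0$ for $r\le0$. Put $F_r=\langle e_1,\dots,e_r\rangle$. For $b\le n$, let $W^b$ be the span of the $e_{c+an}$ with $1\le c\le b$. The map $t\colon W^b\to W^b$ is surjective with kernel $F_b$.

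Suppose that $\gamma\in\Z_{\ge0}^\ell$ and that the numbers $b_i=\band_i+1$ satisfy $n\ge b_1\ge\dots\ge b_\ell$. Define
\[
Y(\Psi;\gamma)=\bigl\{0=V_{\ell+1}\subset V_\ell\subset\dots\subset V_1\subset W:\ \dim V_i=\ell+1-i,\ V_i\subset W^{b_i},\ tV_i\subset V_{\rho(i)}\bigr\}.
\]
It carries a $k$-family, with $\cV=V_1$, with $A=t$, and with $C$ given by the coefficients of $e_1,\dots,e_n$. Here $\phi_r$ is the coefficient of $e_r$. We take $\cL_i=V_i/V_{i+1}$.

\begin{prop}\label{prop:tower}
The variety $Y=Y(\Psi;\gamma)$ is a tower of projective bundles of dimension $|\gamma|$. For any power series $p(x_1,\dots,x_\ell)$,
\begin{equation}\label{eq:gysin}
\chi\bigl(Y,\det\cV\cdot p(x)\bigr)=[x^\gamma]\ p(x)\prod_{(i,j)\in\Delta^+_\ell\setminus\Psi}\frac{1-x_j/x_i}{1-x_j}.
\end{equation}
In particular, $\tTheta(\cO_Y)=K(\Psi;\Psi;\gamma)$.
\end{prop}
\begin{proof}
Suppose $V_\ell,\dots,V_{i+1}$ have been chosen, and let $E_i=W^{b_i}\cap t^{-1}V_{\rho(i)}$. Since the $b_i$ are weakly decreasing, $V_{\rho(i)}\subset V_{i+1}\subset W^{b_i}$. So there is an exact sequence
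\[
0\to F_{b_i}\to E_i\xrightarrow{\ t\ }V_{\rho(i)}\to0 .
\]
Also $V_{i+1}\subset E_i$, because $\rho$ is weakly increasing. Choosing $V_i$ amounts to choosing a line in the bundle $\cE_i=E_i/V_{i+1}$. This bundle has class $b_i-\sum_{i<j<\rho(i)}\cL_j$ and rank $\gamma_i+1$.

By Lemma~\ref{lem:gysin}, pushing $\cL_i\cdot q(x_i,\dots,x_\ell)$ forward along $\mathbb P(\cE_i)$ gives
\[
[x_i^{\gamma_i}]\ q\prod_{i<j<\rho(i)}\frac{1-x_j/x_i}{1-x_j}.
\]
Applying this for $i=1,\dots,\ell$ in turn proves \eqref{eq:gysin}. The last assertion is the case $p=\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:realize}]
Let $(\Psi^1,\gamma^1),\dots,(\Psi^r,\gamma^r)$ be the restrictions of the pair to its blocks. No nonroot joins two blocks, so \eqref{eq:K} gives $K(\Psi;\Psi;\gamma)=\prod_aK(\Psi^a;\Psi^a;\gamma^a)$. Each tower $Y^a=Y(\Psi^a;\gamma^a)$ is defined, with a family $(\cV^a,A^a,C^a)$ in which $A^a$ is nilpotent.

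On $Z=\prod_aY^a$ take
\[
\cV=\bigoplus_a\cV^a,\qquad A=\bigoplus_a(A^a+a\cdot\mathrm{id}),\qquad C=\sum_aC^a .
\]
An eigenvector of $A$ lies in a single summand, so this is observable. The K\"unneth formula and Proposition~\ref{prop:tower} give $\tTheta(\cO_Z)=K(\Psi;\Psi;\gamma)$. Each $\gamma^a$ is a partition, so by \eqref{eq:tri} this function has degree $|\gamma|=\dim Z$. Lemma~\ref{lem:theta}(c) shows that the family is generically finite.
\end{proof}

\subsection{Schubert towers}

For $\mu\in\Par^k_\ell$ put $Y_\mu=Y(\Delta^k(\mu);\mu)$. Here $\rho(i)=\min(i+n-\mu_i,\ell+1)$, and each row is of one of two kinds.
\begin{itemize}
\item If $\rho(i)\le\ell$, then $b_i=n$ and $\rho(i+1)>\rho(i)$. The only condition on $V_i$ is $tV_i\subset V_{\rho(i)}$. Let $\partial_i$ be the locus where $tV_i\subset V_{\rho(i)+1}$, and set $u_i=n+u_{\rho(i)}$.
\item If $\rho(i)=\ell+1$, then $b_i=\mu_i+\ell+1-i$, and $b_{i+1}<b_i$ if $i<\ell$. The condition on $V_i$ is $V_i\subset F_{b_i}$. Let $\partial_i$ be the locus where $V_i\subset F_{b_i-1}$, and set $u_i=b_i$.
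\end{itemize}
Downward induction gives $u_1>\dots>u_\ell$. The set $S(\mu)=\{u_1,\dots,u_\ell\}$ is admissible.

The set $S(\mu)$ determines $\mu$. Indeed, if $u_i\le n$ then $\mu_i=u_i-(\ell+1-i)$. Otherwise $\rho(i)$ is determined by $u_{\rho(i)}=u_i-n$, and $\mu_i=i+n-\rho(i)$.

Put $\partial=\sum_i\partial_i$ and $Y_\mu^\circ=Y_\mu\setminus\partial$. The action $\tau\cdot e_r=\tau^re_r$ preserves $Y_\mu$ and $\partial$, and it makes $f\colon Y_\mu\to\cQ$ equivariant. Its fixed points are flags of coordinate subspaces, so they are isolated.

\begin{prop}\label{prop:schubert}
The divisor $\partial$ has simple normal crossings and $Y^\circ_\mu$ is affine. We have
\[
\tTheta(\cO_{Y_\mu})=\tg^{(k)}_\mu,\qquad\Theta(\cO_{Y_\mu}(-\partial))=g^{(k)}_\mu .
\]
The map $f$ is injective on $Y_\mu^\circ$. As $\tau\to\infty$, every point of $Y^\circ_\mu$ flows to a single point $y_\mu\in Y_\mu^\circ$, and $f(y_\mu)=p_{S(\mu)}$.
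\end{prop}
\begin{proof}
For a row of the first kind, $t$ induces a surjection $\cE_i\to\cL_{\rho(i)}$. For a row of the second kind, the coefficient of $e_{b_i}$ induces a surjection $\cE_i\to\cO$. In both cases $\partial_i$ is the projectivized kernel, a hyperplane subbundle of $\mathbb P(\cE_i)$ that is empty if $\mu_i=0$. So $\partial$ has simple normal crossings, $Y^\circ_\mu$ is a tower of affine space bundles, and
\[
\cO(-\partial)=\det\cV\otimes\bigotimes_{i:\,\rho(i)\le\ell}\cL_{\rho(i)}^{-1}.
\]
Since $\Delta^k(\mu)\setminus\Delta^{k+1}(\mu)=\{(i,\rho(i)):\rho(i)\le\ell\}$, both formulas follow from \eqref{eq:gysin} and \eqref{eq:bases}.

Downward induction on $i$ shows that $V_i\subset F_{u_i}$ on all of $Y_\mu$, and that $Y_\mu^\circ$ is the locus where $V_i\not\subset F_{u_i-1}$ for all $i$. On this locus, $V_i$ has a basis whose terms of highest index are $e_{u_i},\dots,e_{u_\ell}$. Hence $V_i=V_1\cap F_{u_i}$, and $\tau V_i\to\langle e_{u_i},\dots,e_{u_\ell}\rangle$ as $\tau\to\infty$. This proves the remaining assertions.
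\end{proof}

\section{Vanishing and transversality lemmas}

\subsection{An additive Euler characteristic}

Let $\chi_0(U)=E(U;0,1)$, where $E$ is the Hodge--Deligne polynomial \cite{DK}. This invariant is additive over locally closed decompositions and multiplicative in Zariski locally trivial bundles. It equals $\chi(\cO_U)$ when $U$ is smooth and projective, so $\chi_0(\mathbb A^1)=0$. For a simple normal crossings divisor $D$ on a smooth projective variety $P$, inclusion--exclusion gives
\begin{equation}\label{eq:chi0}
\chi_0(P\setminus D)=\chi(P,\cO_P(-D)).
\end{equation}

\begin{lem}[Sign Lemma]\label{lem:sign}
Let $U$ be a smooth quasi-projective variety of pure dimension $e$. Suppose $U$ has a proper morphism to an affine variety that is generically finite on each component. Then $(-1)^e\chi_0(U)\ge0$.
\end{lem}
\begin{proof}
We may assume that $U$ is connected, that $e>0$, and that the target is $\mathbb A^r$. Choose a smooth projective compactification $X$ such that $D=X\setminus U$ has simple normal crossings and the morphism extends to $X\to\mathbb P^r$. Let $N$ be the pullback of the hyperplane at infinity. It is nef and big, and by properness its support is exactly $D$.

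For small rational $\epsilon>0$, the coefficients of $D-\epsilon N$ lie in $(0,1)$. The Kawamata--Viehweg theorem \cite[Theorem 9.1.18]{Laz} therefore gives $H^i(X,\omega_X(D))=0$ for $i>0$. By \eqref{eq:chi0} and Serre duality, $\chi_0(U)=(-1)^e\dim H^0(X,\omega_X(D))$.
\end{proof}

\begin{lem}\label{lem:BB}
Let $\C^\times$ act on a smooth projective variety, and let $U$ be an invariant open subset that contains $\lim_{\tau\to0}\tau u$ for every $u\in U$. Then $\chi_0(U)=\sum_F\chi_0(F)$, where $F$ runs over the components of the fixed locus of $U$ along which no tangent weight is positive. The same holds with $\tau\to\infty$ and negative weights.
\end{lem}
\begin{proof}
By Bia{\l}ynicki-Birula's theorem \cite{BB}, $U$ is a disjoint union of affine space bundles over the components of its fixed locus. The rank of each bundle is the number of positive weights. Bundles of positive rank contribute $0$.
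\end{proof}

\subsection{Moving a family}

Let $H$ be the connected group of linear transformations of $M$ of the form
\[
(A,C)\longmapsto\bigl(z\,\sigma(A+JC)\sigma^{-1},\ \beta C\sigma^{-1}\bigr).
\]
Here $z\in\C^\times$, $\sigma\in\GL_\ell$, $J\in\Hom(\C^n,\C^\ell)$, and $\beta\in\GL_n$ is lower triangular. The group $H$ contains $\GL_\ell$ and the action of $\tau$. We have
\[
(A+JC)^a=A^a+\sum_{a'<a}(A+JC)^{a-1-a'}JCA^{a'} .
\]
So, apart from the change of basis $\sigma$, an element of $H$ replaces $\phi_r$ by a nonzero multiple of $\phi_r$ plus a combination of $\phi_1,\dots,\phi_{r-1}$. Thus $H$ preserves pivot sets.

Fix a $k$-family on a smooth connected projective variety $Z$, and let $\Fr\to Z$ be the frame bundle of $\cV$. The family gives a $\GL_\ell$-equivariant map $\Fr\to M$. Let $\Gamma$ be the set of $n\times n$ matrix polynomials $\eta=\sum_{a<\ell}\eta_at^a$ such that
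\begin{itemize}
\item $\eta_0$ is upper triangular and invertible, and
\item $\eta(z)$ is invertible for every eigenvalue $z$ of $A$.
\end{itemize}
This is a nonempty open subset of a vector space. For $\eta\in\Gamma$ put $C_\eta=\sum_a\eta_aCA^a$.

The polynomial $\eta$ is invertible modulo the characteristic polynomial of $A$, so the substitution $C\mapsto C_\eta$ can be undone by another of the same form. Hence $(\cV,A,C_\eta)$ is again a $k$-family, and its classifying map $f_\eta$ has the same fibers as $f$. The maps $\Theta$ and $\tTheta$ depend only on $\cV$, so they are unchanged.

Two maps to $M$ are \emph{transverse} if, at every common image point, the images of their differentials together span $M$.

\begin{lem}[Moving Lemma]\label{lem:move}
Let $Z_0\subset Z$ be smooth and locally closed, and let $N\to M$ be an $H$-equivariant map from a smooth variety. For general $\eta\in\Gamma$, the map $\Fr|_{Z_0}\to M$ defined by $(A,C_\eta)$ is transverse to $N\to M$.
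\end{lem}
\begin{proof}
We show that at any point $(A,C_\eta)$, the variations of $\eta$ and the tangent space to the $H$-orbit together span $M$. Suppose that the functional $(\dot A,\dot C)\mapsto\tr(A'\dot A)+\tr(B\dot C)$ vanishes on both.

Varying $\eta$ shows that $CA^aB=0$ for $1\le a<\ell$ and that $CB$ is strictly upper triangular. Then $C_\eta B=\eta_0CB$ is strictly upper triangular. Varying $\beta$ shows that $C_\eta B$ is strictly lower triangular. So $CB=0$, and observability gives $B=0$.

Now varying $J$ gives $C_\eta A'=0$, and varying $\sigma$ gives $AA'=A'A$. The image of $A'$ is thus an $A$-stable subspace of $\ker C_\eta$, so $A'=0$.

It follows that $\Gamma\times\Fr|_{Z_0}\to M$ is transverse to $N\to M$. Their fiber product is therefore smooth. Generic smoothness of its projection to $\Gamma$ gives the lemma.
\end{proof}

\subsection{Intersecting with a cell}\label{ss:intersect}

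Fix an admissible set $S$, and let $c_S$ be the codimension of $\cQ_S$. Its preimage $O\subset M$ is smooth, irreducible, locally closed and $H$-stable. By functorial resolution of singularities \cite[Chapter 3]{Kol}, there is a smooth $H$-variety $\widetilde O$ obtained from the closure of $O$ by blowing up invariant centers outside $O$, such that $D=\widetilde O\setminus O$ is a simple normal crossings divisor. The components of $D$ are $H$-stable, since $H$ is connected.

The derived direct images of $\cO_{\widetilde O}$ and $\cO_{\widetilde O}(-D)$ define classes in $K^{\GL_\ell}(M)$, which is the representation ring of $\GL_\ell$. Substitute $1-x_i$ for the weights of the standard representation. This gives symmetric power series $\Xi_S$ and $\Xi_S^\circ$ in $x_1,\dots,x_\ell$, which do not depend on any family.

Let $\partial$ be a simple normal crossings divisor on $Z$, possibly zero. Call the family \emph{$S$-transverse} if $\Fr|_{Z_0}\to M$ is transverse to $N\to M$ whenever $Z_0$ is $Z$ or an intersection of components of $\partial$, and $N$ is $\widetilde O$ or an intersection of components of $D$. For such a family put
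\[
P=(\Fr\times_M\widetilde O)/\GL_\ell,\qquad\pi\colon P\to Z .
\]
The map $\pi$ is projective, because $\widetilde O\to M$ has an equivariant relatively ample line bundle. By transversality, $P$ is empty or smooth of pure dimension $\dim Z-c_S$, and the pullbacks of $D$ and $\partial$ together have simple normal crossings. We denote them by the same letters. The open set $P\setminus D$ is dense in $P$, and $\pi$ identifies it with $f^{-1}(\cQ_S)$.

\begin{prop}\label{prop:pairing}
For an $S$-transverse family we have $\pi_*[\cO_P]=\Xi_S(x)$ in $K(Z)$, and
\[
\langle\Theta(\cO_Z),\Xi^\circ_S\rangle=\chi_0\bigl(f^{-1}(\cQ_S)\bigr),\qquad
\langle\Theta(\cO_Z(-\partial)),\Xi_S\rangle=\chi_0(P\setminus\partial).
\]
Given any $k$-family and any closed subset $Z'\subsetneq Z$, for general $\eta\in\Gamma$ the family $(\cV,A,C_\eta)$ is $S$-transverse and no component of the resulting $P$ maps into $Z'$.
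\end{prop}
\begin{proof}
Transverse maps of smooth varieties are Tor-independent. Base change along $\Fr\to M$ and descent to $Z$ therefore give $\pi_*[\cO_P]=\Xi_S(x)$ and $\pi_*[\cO_P(-D)]=\Xi^\circ_S(x)$. By Lemma~\ref{lem:theta}(b) and the projection formula, the two pairings equal $\chi(P,\cO(-D))$ and $\chi(P,\cO(-\partial))$. Now apply \eqref{eq:chi0}.

For the last assertion, divide $Z'$ into finitely many smooth locally closed pieces. Apply Lemma~\ref{lem:move} to these pieces and to the finitely many pairs $(Z_0,N)$ above. Then $\pi^{-1}(Z')$ has dimension less than $\dim Z-c_S$.
\end{proof}

\section{Dual bases and positivity}

\subsection{Duality}

\begin{prop}\label{prop:dual}
For $\mu,\nu\in\Par^k_\ell$ we have $c_{S(\nu)}=|\nu|$ and
\[
\langle\Theta(\cO_{Y_\mu}),\Xi^\circ_{S(\nu)}\rangle=\delta_{\mu\nu},\qquad\langle g^{(k)}_\mu,\Xi_{S(\nu)}\rangle=\delta_{\mu\nu}.
\]
\end{prop}
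\begin{proof}
Write $S=S(\nu)$. For the family on $Y_\mu$, multiplication by $\eta\in\Gamma$ is an automorphism of $W$ that commutes with $t$ and preserves $F_b$ for $b\le n$. It therefore preserves $Y_\mu$ and each $\partial_i$, and it pulls $(\cV,A,C)$ back to $(\cV,A,C_\eta)$. By Proposition~\ref{prop:pairing}, the original family is already $S$-transverse. The group $\C^\times$ acts on the corresponding variety $P$.

Let $U=f^{-1}(\cQ_S)=P\setminus D$. For $u\in U$, the limit of $\tau u$ as $\tau\to0$ exists in $Y_\mu$ and lies over $p_S$, by Lemma~\ref{lem:cell}. So this limit lies in $U$.

\emph{The codimension.} Suppose $\mu=\nu$, and let $y\in U\cap Y^\circ_\mu$. Then $\tau f(y)\to p_S$ as $\tau\to\infty$. The weights on $\cQ_S$ are positive, so $f(y)=p_S$. Since $f$ is injective on $Y_\mu^\circ$, we get $U\cap Y_\mu^\circ=\{y_\mu\}$. As $P$ has pure dimension $|\mu|-c_S$, it follows that $c_S=|\mu|$. It also follows that $P=U$ is finite and $P\setminus\partial=\{y_\mu\}$.

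\emph{The first pairing.} Let $\mu$ be arbitrary. The fixed points $y$ of $U$ are isolated and lie over $p_S$. By transversality, $T_yY_\mu/T_yU$ is the normal space of $\cQ_S$ at $p_S$, whose weights are negative. So $T_yU$ has no positive weight exactly when all weights of $T_yY_\mu$ are negative. This happens exactly when an open subset of $Y_\mu$ flows to $y$ as $\tau\to\infty$, that is, when $y=y_\mu$. By Lemma~\ref{lem:BB}, $\chi_0(U)$ is $1$ if $y_\mu\in U$ and $0$ otherwise. Finally, $y_\mu\in U$ means $S(\mu)=S(\nu)$, or equivalently $\mu=\nu$.

\emph{The second pairing.} By Propositions~\ref{prop:schubert} and \ref{prop:pairing}, it equals $\chi_0(P\setminus\partial)$. We saw above that this is $1$ when $\mu=\nu$.

In general, $P\setminus\partial=\pi^{-1}(Y_\mu^\circ)$ contains the limits of its points as $\tau\to\infty$, and its fixed points lie over $y_\mu$. If $\chi_0(P\setminus\partial)\ne0$, Lemma~\ref{lem:BB} gives a fixed component $F$ over $y_\mu$ with no negative tangent weight. The points that flow to $F$ as $\tau\to0$ form a nonempty open subset of $P$, which meets the dense set $U$. Limits of points of $U$ stay in $U$, so $F$ meets $U$. Hence $y_\mu\in U$ and $\mu=\nu$.
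\end{proof}

\subsection{Proof of Theorem~\ref{thm:geo}}\label{ss:proof}

Let $\ell$ be the rank of the family. By Lemma~\ref{lem:theta}(a), all the expansions involve only $\mu\in\Par^k_\ell$, and their coefficients are integers.

(a) Write $\tTheta(\cO_Z)=\sum_\mu a_\mu\tg^{(k)}_\mu$. By Lemma~\ref{lem:theta}(b) and Proposition~\ref{prop:schubert}, $\Theta(\cO_Z)=\sum_\mu a_\mu\Theta(\cO_{Y_\mu})$. Proposition~\ref{prop:dual} then gives $a_\mu=\langle\Theta(\cO_Z),\Xi^\circ_{S(\mu)}\rangle$.

Let $Z'\subsetneq Z$ be the closed set of points that are not isolated in their fiber under $f$. Apply Proposition~\ref{prop:pairing} with $S=S(\mu)$ and a general $\eta$. We obtain
\[
a_\mu=\chi_0(U),\qquad U=f_\eta^{-1}(\cQ_{S(\mu)}).
\]
The variety $U$ is empty or smooth of pure dimension $d-|\mu|$. It is proper over the affine space $\cQ_{S(\mu)}$. No component of $U$ lies in $Z'$, so this map is generically finite on each component. Lemma~\ref{lem:sign} gives $(-1)^{d-|\mu|}a_\mu\ge0$.

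Now let $\nu\in\Par^k$. If $\nu\notin\Par^k_\ell$, then $G_\nu^{(k)}$ pairs to zero with a basis of $\Lambda_{k,\ell}$, so $(G_\nu^{(k)})^\perp$ vanishes on that space. Otherwise, Proposition~\ref{prop:dual} shows that $(G^{(k)}_\nu)^\perp=\Xi_{S(\nu)}^\perp$ on $\Lambda_{k,\ell}$. Form $P$ with $S=S(\nu)$, the same $Z'$, and a general $\eta$. By Lemma~\ref{lem:theta}(b) and the projection formula,
\[
(G^{(k)}_\nu)^\perp\,\tTheta(\cO_Z)=\tTheta(\pi_*[\cO_P])=\sum_{P'}\tTheta(\cO_{P'}),
\]
where $P'$ runs over the components of $P$, each with the pulled back family. Each $P'$ is smooth and projective of dimension $d-|\nu|$. It maps birationally onto a subvariety of $Z$ not contained in $Z'$, so its family is generically finite. The first assertion of (a) now applies to every summand.

(b) Let $\psi$ be the given morphism on $Z\setminus\partial$. Let $Z'$ be the union of $\partial$ and the points that are not isolated in their fiber under $\psi$. By Propositions~\ref{prop:dual} and \ref{prop:pairing}, the coefficient of $g^{(k)}_\mu$ in $\Theta(\cO_Z(-\partial))$ is $\chi_0(P\setminus\partial)$. Here $P$ is formed with $S=S(\mu)$ and a general $\eta$. The variety $P\setminus\partial$ is empty or smooth of pure dimension $d-|\mu|$. On it, $\psi\circ\pi$ is proper and is generically finite on each component. Lemma~\ref{lem:sign} gives the required sign.

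(c) Compose $f$ with \eqref{eq:plucker} and the Pl\"ucker embedding. This gives a generically finite morphism from $Z$ to a projective space, under which $\cO(-1)$ pulls back to $\det\cV$. By Bertini's theorem, the preimage $\partial$ of a general hyperplane is smooth. Its complement is proper and generically finite over an affine space. Since $\Theta(\cO_Z(-\partial))=\tTheta(\cO_Z)$, the claim follows from (b). \qed

\section{Appendix}

\subsection{Pushing forward along a projective bundle}

\begin{lem}\label{lem:gysin}
Let $\cE$ be a vector bundle of positive rank on a smooth projective variety. Suppose its class is $b-\sum_{j\in I}\cL_j$, for line bundles $\cL_j=1-x_j$. Let $\cL=1-x$ be the tautological line subbundle on $\varpi\colon\mathbb P(\cE)\to\text{base}$. For every power series $q$,
\[
\varpi_*\bigl(\cL\cdot q(x)\bigr)=[x^{b-1}]\ q(x)\prod_{j\in I}\frac{x-x_j}{1-x_j},
\]
where $x$ is a formal variable on the right.
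\end{lem}
\begin{proof}
Both sides vanish when $q$ is divisible by a high power of $x$. Modulo such a power, the series $(1-x)^{-m-1}$ with $m\ge0$ span all power series. So we may take $q=(1-x)^{-m-1}$. The left side is then $\varpi_*\cL^{-m}=\mathrm{Sym}^m\cE^*$, which is the residue at $v=0$ of
\[
v^{-m-1}(1-v)^{-b}\prod_{j\in I}(1-v\cL_j^{-1})\,dv .
\]
Since $b-|I|\ge1$, the only other pole is at $v=1$. Substituting $v=1-x$ turns minus the residue at $v=1$ into the right side.
\end{proof}

\subsection{Rectangles: proof of Corollary~\ref{cor:all}(c)}\label{ss:rect}

Deleting zero rows does not increase $\maxband$, so we may assume $\lambda=(m^\ell)$. Put $y_i=x_i/(1-x_i)$. Then $1-y_j/y_i=(1-x_j/x_i)/(1-x_j)$, and \eqref{eq:K} becomes
\[
K(\Psi;\Psi;m^\ell)=[x_1^m\cdots x_\ell^m]\ \Omega(x)\,T_\Psi,\qquad T_\Psi=\prod_{(i,j)\in\Delta^+_\ell\setminus\Psi}\Bigl(1-\frac{y_j}{y_i}\Bigr).
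\]
The linear functional applied to $T_\Psi$ here is invariant under permutations of the variables.

Suppose that $\Psi$ is invariant under the transposition $s_a$. Let $\alpha$ be a root of the form $(i,a)$ or $(a+1,j)$ such that $\Psi\setminus\alpha$ is a root ideal. Passing between $\Psi$ and $\Psi\setminus\alpha$ is called a \emph{basic move}. In this situation $T_\Psi$ is $1-y_{a+1}/y_a$ times an $s_a$-invariant factor. The difference $T_\Psi-T_{\Psi\setminus\alpha}$ equals $T_\Psi\,y_a/y_i$ or $T_\Psi\,y_j/y_{a+1}$, and both are antisymmetric under $s_a$. Hence basic moves preserve $K(\Psi;\Psi;m^\ell)$.

Fenn and Sommers \cite{FS} proved that two root ideals are connected by basic moves if and only if generic matrices supported on them have the same Jordan type. Let $\kappa$ be this Jordan type for $\Psi$. Let $\Psi'$ be the parabolic ideal whose nonroots fill diagonal blocks of sizes $\kappa'_1,\kappa'_2,\dots$. Its generic Jordan type is also $\kappa$, so
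\[
K(\Psi;\Psi;m^\ell)=K(\Psi';\Psi';m^\ell).
\]

Let $r$ be the largest $\nr_i$ for $\Psi$. Then $\Psi$ contains every root $(i,i+r+1)$, so a generic matrix supported on $\Psi$ has a kernel of dimension $\kappa_1'\le r+1$. Thus $\maxband(\Psi',m^\ell)=m+\kappa'_1-1\le m+r\le k$. The pair $(\Psi',m^\ell)$ is tapered, so Theorem~\ref{thm:main}(a) applies. \qed

\end{document}
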